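\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cyc}{\Phi^{\mathrm{cyc}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Delta factors of period $3$]{A short proof of the irreducibility of delta factors of period $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parameters for which $z\mapsto z^2+c$ has a parabolic cycle are the roots of the delta factors, which Morton and Vivaldi conjectured to be irreducible.
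Koizumi, Murakami, Sano, and Takehira settled the case of period $3$ with the help of numerical estimates and contour integrals.
We give a short proof of their theorem, over the same cyclotomic fields, using one elementary inequality, one norm, and one trace.
We also shorten the proof of their criterion for higher periods.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: intro}

The subject of this note is the irreducibility of the polynomials that cut out the parabolic parameters of the quadratic family.

Put $f_c(z)=z^2+c$, and write $f_c^{\circ m}$ for its $m$-th iterate.
The \emph{dynatomic polynomial} $\Phi_m^*$ and the \emph{multiplier polynomial} $\delta_m\in\Z[x,c]$, which is monic in $x$, are determined by
\[
    \Phi_m^*(z,c)=\prod_{j\mid m}\bigl(f_c^{\circ j}(z)-z\bigr)^{\mu(m/j)},
    \qquad
    \delta_m(x,c)^m=\Res_z\bigl(\Phi_m^*(z,c),\,x-(f_c^{\circ m})'(z)\bigr);
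\]
see \cite{MV95} and \cite[Chapter 4]{Sil07}.
A cycle of $f_c$ is \emph{parabolic} when its multiplier is a root of unity, and $c$ is then a \emph{parabolic parameter}.
These parameters are the roots of the \emph{delta factors} $\Delta_{n,m}$ with $m\mid n$.
For $k\geq 2$, one sets
\begin{equation}\label{eq: Delta}
    \Delta_{mk,m}(c)=\Res_x\bigl(\cyc_k(x),\delta_m(x,c)\bigr)=\prod_{\cyc_k(\zeta)=0}\delta_m(\zeta,c),
\end{equation}
where $\cyc_k$ is the cyclotomic polynomial, of degree $\varphi(k)$.
The remaining factors $\Delta_{n,n}$ are fixed by the relation $\delta_n(1,c)=\prod_{m\mid n}\Delta_{n,m}(c)$.
A tilde will indicate the change of variable $C=4c$, so that $\widetilde{\delta}_m(x,C)=\delta_m(x,C/4)$ and $\widetilde{\Delta}_{n,m}(C)=\Delta_{n,m}(C/4)$.
Both have integer coefficients, by Huguin \cite{Hug21} and Murakami--Sano--Takehira \cite{MST24}.

\begin{conj}[Morton--Vivaldi \cite{MV95}]\label{conj: irreducibility}
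Every delta factor $\Delta_{n,m}$ is irreducible over $\Q$.
\end{conj}

The cases $m=1,2$ are treated in \cite[Corollary 3.7]{MV95}.
The case $m=3$ is the main theorem of Koizumi--Murakami--Sano--Takehira \cite{KMST25}, and our purpose is to give a simpler proof of it.

\begin{thm}[\cite{KMST25}]\label{thm: period 3}
Let $k$ and $\ell$ be coprime positive integers, and let $\zeta_\ell$ be an $\ell$-th root of unity.
Then $\Delta_{3k,3}$ is irreducible over $\Q(\zeta_\ell)$.
\end{thm}

From \cite{KMST25} we keep the parametrization of the multiplier by
\[
    g(t)=t^3-t^2+7t+1,
\]
which is equivalent to that of Giarrusso--Fisher \cite{GF95}.
We also keep the plan of showing that $g(\alpha)=\zeta$ has no cyclotomic solution when $\zeta\neq1$ is a root of unity, by building a small algebraic integer from $\alpha$ and $\overline{\alpha}$.
In \cite{KMST25} (we refer to the arXiv version), that integer is $\alpha+\overline{\alpha}$.
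To control it, the authors confine the curve $|g(z)|=1$ to explicit regions by numerical minimization and the argument principle, show that each root has a conjugate on the component through the origin, and apply a lemma on totally real integers.
They pass between $\alpha$ and $c$ using the uniqueness of the parabolic cycle and the separability of the delta factors.

We work instead with
\[
    \alpha(\alpha+\overline{\alpha}-1).
\]
A single inequality, valid on all of $\bbC$, shows that every conjugate of this number lies in the open unit disc, so the roots need not be located or counted.
A trace computation then takes us from $\alpha$ to $c$, with no input from complex dynamics.
These two steps are the contribution of this note.
The general idea of using complex conjugation in cyclotomic or CM fields to prove that a composite polynomial is irreducible is much older; see Seres \cite{Ser63} and Gy\H{o}ry \cite{Gyo71}.
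For a recent use of small integers of CM fields in dynamics, see Sano \cite{San26}.

The second theorem of \cite{KMST25} concerns arbitrary periods, and we include a brief proof of it as well.

\begin{thm}[\cite{KMST25}]\label{thm: higher}
Let $m\geq1$ and $k\geq2$, and let $p$ be a prime not dividing $k$ such that $\widetilde{\Delta}_{mk,m}$ is irreducible modulo $p$.
Then $\Delta_{mkp^e,m}$ is irreducible over $\Q$ for every $e\geq1$.
\end{thm}

\subsection*{Organization of this paper}
Section~\ref{sec: preliminaries} records the formulas for period $3$, and Section~\ref{sec: estimate} contains the inequality.
Theorem~\ref{thm: period 3} is proved in Section~\ref{sec: irreducibility}.
Section~\ref{sec: higher periods}, which is independent of these three sections, proves Theorem~\ref{thm: higher}.

\section{Preliminaries}\label{sec: preliminaries}

All number fields are taken inside $\bbC$.
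Evaluating the resultants that define $\delta_1$ and $\delta_3$ gives the well-known formulas (cf.\ \cite{GF95}, \cite[Appendix B]{MST24})
\[
    \widetilde{\delta}_1(x,C)=x^2-2x+C,
    \qquad
    \widetilde{\delta}_3(x,C)=(x-C-8)^2+C^2(C+7).
\]
Hence $\widetilde{\Delta}_{3,1}=C^2+C+7$ and $\widetilde{\delta}_3(1,C)=(C+7)(C^2+C+7)$.
Together with \eqref{eq: Delta}, this yields
\begin{equation}\label{eq: degree}
    \widetilde{\Delta}_{3,3}=C+7,
    \qquad
    \deg\widetilde{\Delta}_{3k,3}=3\varphi(k)\quad(k\geq2).
\end{equation}
The substitution $C=-t^2-7$ turns $\widetilde{\delta}_3$ into a difference of squares:
\begin{equation}\label{eq: parametrization}
    \widetilde{\delta}_3(x,-t^2-7)=(x+t^2-1)^2-(t^3+7t)^2=\bigl(x-g(t)\bigr)\bigl(x-g(-t)\bigr).
\end{equation}

\section{An estimate on the curve $|g(z)|=1$}\label{sec: estimate}

\begin{lem}\label{lem: estimate}
If $z\in\bbC$ and $|g(z)|=1$, then $|z(z+\overline{z}-1)|<1$.
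\end{lem}

\begin{proof}
Let $\rho=(1+i\sqrt{27})/2$, so that $g(z)-1=z(z-\rho)(z-\overline{\rho})$.
The triangle with vertices $z,\rho,\overline{\rho}$ has base $|\rho-\overline{\rho}|=\sqrt{27}$ and height $|z+\overline{z}-1|/2$.
Twice the area of a triangle, degenerate or not, is at most the product of any two of its sides.
Therefore
\begin{equation}\label{eq: area}
    \frac{\sqrt{27}}{2}\,|z+\overline{z}-1|\leq|z-\rho|\,|z-\overline{\rho}|.
\end{equation}
Multiplying by $|z|$ and using $|g(z)-1|\leq2$, we obtain $|z(z+\overline{z}-1)|\leq4/\sqrt{27}<1$.
\end{proof}

\section{Irreducibility for period $3$}\label{sec: irreducibility}

\begin{thm}\label{thm: no roots}
Let $\zeta\neq1$ be a root of unity.
Then $g(t)-\zeta$ has no root in a cyclotomic field.
\end{thm}

\begin{proof}
Suppose that $g(\alpha)=\zeta$ with $\alpha$ in a cyclotomic field $L$.
Then $\alpha$ is an algebraic integer, and $\alpha\neq0$ because $g(0)=1$.
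Since $\Gal(L/\Q)$ is abelian, each of its elements $\sigma$ commutes with complex conjugation.
So $\sigma$ sends the algebraic integer $\beta=\alpha(\alpha+\overline{\alpha}-1)$ to $z(z+\overline{z}-1)$, where $z=\sigma(\alpha)$ satisfies $|g(z)|=|\sigma(\zeta)|=1$.
By Lemma~\ref{lem: estimate}, the norm of $\beta$ is a rational integer of absolute value less than $1$.
Thus $\beta=0$, that is, $\alpha+\overline{\alpha}=1$.

Put $N=\alpha\overline{\alpha}=\alpha-\alpha^2$.
Then $\zeta=1+(7-N)\alpha$, so $N\neq7$ and
\[
    1=\zeta\overline{\zeta}=1+(7-N)+(7-N)^2N.
\]
It follows that $N^2-7N-1=0$.
Hence the negative number $(7-\sqrt{53})/2$ is a conjugate of $N$.
This is impossible, since $\sigma(N)=|\sigma(\alpha)|^2$ for every $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: period 3}]
The case $k=1$ is clear from \eqref{eq: degree}, so let $k\geq2$.
Put $K=\Q(\zeta_\ell)$, and choose a primitive $k$-th root of unity $\zeta$ and a root $\alpha$ of $g(t)-\zeta$.
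Since $k$ and $\ell$ are coprime, we have $[K(\zeta):K]=\varphi(k)$.
By Theorem~\ref{thm: no roots}, the cubic $g(t)-\zeta=t^3-t^2+\cdots$ has no root in $K(\zeta)$, so it is the minimal polynomial of $\alpha$ over $K(\zeta)$.
As $\zeta=g(\alpha)\in K(\alpha)$, we get
\[
    [K(\alpha):K]=3\varphi(k),
    \qquad
    \Tr_{K(\alpha)/K}(\alpha)=\Tr_{K(\zeta)/K}(1)=\varphi(k)\neq0.
\]
If $\alpha\notin K(\alpha^2)$, the trace of $\alpha$ down to $K(\alpha^2)$ would be $\alpha+(-\alpha)=0$, and its trace down to $K$ would vanish too.
Therefore $K(\alpha^2)=K(\alpha)$, and $\gamma=-\alpha^2-7$ has degree $3\varphi(k)$ over $K$.
By \eqref{eq: parametrization} and \eqref{eq: Delta}, $\gamma$ is a root of $\widetilde{\Delta}_{3k,3}$.
This polynomial has degree $3\varphi(k)$, so it is irreducible over $K$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm: no roots} needs only that $L$ is stable under complex conjugation and that its embeddings into $\bbC$ commute with conjugation.
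So $K$ may be any totally real or CM number field, and the argument above gives $[K(\gamma):K]=3[K(\zeta):K]$.
For $k\geq2$, it follows that $\Delta_{3k,3}$ is irreducible over such a field exactly when $\cyc_k$ is.
\end{rem}

\section{Higher periods}\label{sec: higher periods}

In this section we use two known facts.
\begin{enumerate}
    \item[(a)] The polynomial $\widetilde{\delta}_m$ lies in $\Z[x,C]$, and its leading coefficient in $C$ is $\pm1$ (\cite[Proposition 1.51]{Hug21}, \cite[Theorem 1.2]{MST24}).
    \item[(b)] For each $c\in\bbC$, the map $f_c$ has at most one parabolic cycle, because every such cycle attracts the critical point $0$ (Fatou; see \cite[Theorem 10.15]{Mil06}).
\end{enumerate}
As in \cite{KMST25}, the point is that the field generated by a root contains a cyclotomic field that is ramified at $p$.
We replace the factorizations and root counts used there by the fact that the degree of a number field is at least the ramification index of a prime times its residue degree.

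\begin{proof}[Proof of Theorem~\ref{thm: higher}]
Put $d=\deg_C\widetilde{\delta}_m$.
Let $\gamma$ be a root of $\widetilde{\Delta}_{mkp^e,m}$, which is an algebraic integer by (a), and put $L=\Q(\gamma)$.
By \eqref{eq: Delta}, we have $\widetilde{\delta}_m(\zeta,\gamma)=0$ for a primitive $kp^e$-th root of unity $\zeta$.
Any root of unity that is a root of $\widetilde{\delta}_m(x,\gamma)$ is a value of $(f_{\gamma/4}^{\circ m})'$ on a parabolic cycle of period dividing $m$.
This derivative is constant along such a cycle, so by (b) there is no such root other than $\zeta$.
Hence $\zeta$ is fixed by $\Gal(\overline{\Q}/L)$, that is, $\zeta\in L$.

Write $\zeta=\xi\eta$, where $\xi,\eta\in L$ have orders $k$ and $p^e$, and let $\mathfrak{P}$ be a prime of $L$ above $p$.
Since $p$ is totally ramified in $\Q(\eta)$, the ramification index of $\mathfrak{P}$ is at least $\varphi(p^e)$.
Since $\eta\equiv1\bmod\mathfrak{P}$, we have $\widetilde{\delta}_m(\xi,\gamma)\equiv0$, and so $\widetilde{\Delta}_{mk,m}(\gamma)\equiv0\bmod\mathfrak{P}$.
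The reduction of $\widetilde{\Delta}_{mk,m}$ is irreducible over $\bbF_p$ and has degree $d\varphi(k)$ by (a), so the residue degree of $\mathfrak{P}$ is at least $d\varphi(k)$.
Thus
\[
    [L:\Q]\geq\varphi(p^e)\cdot d\varphi(k)=\deg\widetilde{\Delta}_{mkp^e,m},
\]
and $\widetilde{\Delta}_{mkp^e,m}$ is irreducible over $\Q$.
\end{proof}

\begin{thebibliography}{KMST25}

\bibitem[GF95]{GF95}
D.~Giarrusso and Y.~Fisher,
\emph{A parameterization of the period $3$ hyperbolic components of the Mandelbrot set},
Proc. Amer. Math. Soc. \textbf{123} (1995), 3731--3737.

\bibitem[Gy\H{o}71]{Gyo71}
K.~Gy\H{o}ry,
\emph{Sur l'irr\'eductibilit\'e d'une classe des polyn\^omes, I},
Publ. Math. Debrecen \textbf{18} (1971), 289--307.

\bibitem[Hug21]{Hug21}
V.~Huguin,
\emph{\'Etude alg\'ebrique des points p\'eriodiques et des multiplicateurs d'une fraction rationnelle},
Ph.D. thesis, Universit\'e Toulouse III, 2021.

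\bibitem[KMST25]{KMST25}
J.~Koizumi, Y.~Murakami, K.~Sano, and K.~Takehira,
\emph{Irreducibility of polynomials defining parabolic parameters of period $3$},
Acta Arith. \textbf{221} (2025), 253--270; arXiv:2408.04850.

\bibitem[Mil06]{Mil06}
J.~Milnor,
\emph{Dynamics in one complex variable}, 3rd ed.,
Ann. of Math. Stud. 160, Princeton University Press, 2006.

\bibitem[MST24]{MST24}
Y.~Murakami, K.~Sano, and K.~Takehira,
\emph{Arithmetic properties of multiplier polynomials for certain polynomial maps},
arXiv:2403.17315.

\bibitem[MV95]{MV95}
P.~Morton and F.~Vivaldi,
\emph{Bifurcations and discriminants for polynomial maps},
Nonlinearity \textbf{8} (1995), 571--584.

\bibitem[San26]{San26}
K.~Sano,
\emph{Postcritically finite unicritical polynomials over CM fields},
arXiv:2611.16354.

\bibitem[Ser63]{Ser63}
I.~Seres,
\emph{\"Uber die Irreduzibilit\"at gewisser Polynome},
Acta Arith. \textbf{8} (1963), 321--341.

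\bibitem[Sil07]{Sil07}
J.~H.~Silverman,
\emph{The arithmetic of dynamical systems},
Grad. Texts in Math. 241, Springer, 2007.

\end{thebibliography}

\end{document}
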